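\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\coll}{\mathrm{Coll}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hamel bases and bounded operators\footnote{2020 AMS subject classification 03E25, 03E35, 22A05, 46B99.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative to an inaccessible cardinal, ZF+DC is consistent with the statement that $\R$ has a basis over $\Q$ and every linear operator on a Banach space is bounded. In the model, no infinite-dimensional Banach space has an algebraic basis, and a Polish group admits a discontinuous homomorphism exactly when it has a nontrivial continuous local homomorphism to $\R$.
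\end{abstract}

\section{Introduction}

Two familiar applications of the axiom of choice in analysis have the same proof. A basis of $\R$ over $\Q$ gives a discontinuous additive function, and an algebraic basis of an infinite-dimensional Banach space gives an unbounded linear operator. We show that in ZF+DC, a basis of the first kind is not enough to produce an unbounded operator. We also determine on which Polish groups it produces a discontinuous homomorphism.

\begin{definition}
A \emph{Hamel basis} is a basis of $\R$ over $\Q$. An \emph{F-space} is a real topological vector space whose topology comes from a complete invariant metric. A \emph{local character} of a topological group is a continuous real function $\mu$ on an open neighborhood $U$ of the unit such that $\mu(xy)=\mu(x)+\mu(y)$ whenever $x,y,xy\in U$. It is \emph{trivial} if it vanishes near the unit. A Polish group has \emph{automatic continuity} if all homomorphisms from it to Polish groups are continuous.
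\end{definition}

\noindent Wright \cite{wright} and Garnir \cite{garnir} proved that in the Solovay model \cite{solovay}, all linear operators on Banach spaces are bounded. Their arguments rely on regularity properties of all sets of reals, which a Hamel basis refutes. Larson and Zapletal \cite{lz} showed that a discontinuous additive map between separable Banach spaces yields a Vitali set, and Larson and Shelah \cite{ls} showed that a discontinuous additive function on $\R$ need not yield a Hamel basis. A Hamel basis in turn yields neither a well-ordering of $\R$ nor a nonprincipal ultrafilter on $\omega$ \cite{bswy, gst, noetherian}. Whether it yields an unbounded operator, or even a basis of $\ell^2$, has to our knowledge not been decided. It does not:

\begin{theorem}
\label{main}
If ZFC is consistent with an inaccessible cardinal, then ZF+DC is consistent with the following: there is a Hamel basis, and every linear operator from a Banach space to a normed space is bounded.
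\end{theorem}

\noindent The model is the natural one, and we describe it in more detail.

\begin{theorem}
\label{detailed}
In the extension of the Solovay model by a generic Hamel basis,
\begin{enumerate}
\item every convex real function on an F-space is continuous;
\item no infinite-dimensional F-space has a basis over $\R$ or over $\Q$;
\item every additive real function on a separable F-space vanishes on a closed linear subspace of finite codimension;
\item a Polish group has automatic continuity if and only if all its local characters are trivial.
\end{enumerate}
\end{theorem}

\noindent Items (3) and (4) are optimal. By (3), the only additive real functions on $\ell^2$ are those pulled back from finite-dimensional quotients, where a Hamel basis always provides discontinuous ones. The ``only if'' part of (4) holds in every model of ZF+DC with a Hamel basis. The ``if'' part applies to all Polish groups with arbitrarily small open subgroups. Thus in the model, $\mathbb{F}_p^\omega$ and $\Q_p$ have no bases over their prime fields, and the field $\Q_p$ does not embed into $\mathbb{C}$. We do not know whether the inaccessible cardinal is necessary.

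The proof finds a monochromatic configuration by amalgamating forcing conditions attached to points which are generic individually but not jointly, a technique from \cite[Chapter 13]{gst} and \cite{triangles}. The obstacle is that every continuous functional $\lambda$ creates a linear relation $\lambda(x)+\lambda(y)=\lambda(x+y)$, so bases attached to $x$, $y$, and $x+y$ do not amalgamate. For Cohen reals $x,y$, the relations of this kind were determined in \cite[Section 2]{ls}. We attach to $x$ auxiliary generic reals $a_\lambda,b_\lambda$ such that $b_\lambda-a_\lambda-\lambda(x)$ is a generically selected ground model real. The offending relations then telescope. The main work is a rigidity theorem showing that no other relations appear.

Set theoretic notation follows \cite{jech}, and DC is the axiom of dependent choices. ``Almost all'' and ``almost everywhere'' refer to Baire category throughout. Spans and independence of sets of reals are taken over $\Q$.

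\section{The Hamel basis poset}

Let $\kappa$ be an inaccessible cardinal in $V$, and let $W=V(\R)$ be the Solovay model derived from $\coll(\omega,<\kappa)$. We work in $W$ unless stated otherwise. A \emph{small model} is a generic extension $M\subset W$ of $V$ by a poset of cardinality less than $\kappa$. A set is \emph{$M$-definable} if it is definable in $W$ from parameters in $M$. The following properties are standard \cite{solovay}, \cite[Chapter 26]{jech}.

\begin{fact}
\label{solovayfact}
\begin{enumerate}
\item ZF+DC holds, and all subsets of Polish spaces have the Baire property.
\item Every set is $M$-definable for some small model $M$.
\item If $M$ is small, then sets of cardinality less than $\kappa$ in $M$ are countable, and every real belongs to a $\coll(\omega,\nu)$-extension of $M$ for some $\nu<\kappa$.
\item For every formula $\varphi$ there is a formula $\varphi^*$ such that for all small models $M$ and $c\in M$, $W\models\varphi(c)$ if and only if $M\models\varphi^*(c,\kappa)$. In particular, $M$ contains all $M$-definable subsets of its elements.
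\end{enumerate}
\end{fact}

\noindent By (1), the Kuratowski--Ulam theorem applies to arbitrary sets.

Let $M$ be a small model. Let $Y$ be an $M$-definable Polish space with an $M$-definable basis $\langle O_j\colon j\in J\rangle$ of nonempty open sets, where $J\in M$ has cardinality less than $\kappa$ in $M$. Ordered by inclusion of the basic sets, $J$ is a poset in $M$. A point $y\in Y$ is \emph{generic} over $M$ if $\{j\colon y\in O_j\}$ is an $M$-generic filter. We write $M[y]$ for the resulting small model and $\R[y]$ for its set of reals. Fact~\ref{solovayfact}, the forcing theorem, and the product forcing theorem give the following.

\begin{fact}
\label{genericfact}
\begin{enumerate}
\item Almost all points are generic.
\item An $M$-definable set containing a generic point $y$ contains all generic points in a basic neighborhood of $y$. Hence an $M$-definable set comeager in an open set $O$ contains all generic points of $O$.
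\item A point is generic exactly when it belongs to all $M$-definable comeager sets. Hence $M$-definable continuous open maps preserve genericity.
\item For generic $y$, $\R[y]$ is the set of values at $y$ of $M$-definable real functions.
\item If $\langle y,z,z'\rangle$ is generic in a product space, then $\R[y,z]\cap\R[y,z']=\R[y]$.
\end{enumerate}
\end{fact}

\begin{definition}
$P$ is the poset of countable linearly independent sets of reals, ordered by reverse inclusion.
\end{definition}

\noindent Since $P$ is $\sigma$-closed, it preserves DC and adds no reals. The union of a generic filter is a Hamel basis. The model of Theorem~\ref{detailed} is the $P$-extension of $W$. Every Polish group or separable F-space in it is coded by a real, so up to isomorphism it belongs to $W$.

The next proposition is the balance of $P$; see \cite[Section 6.3]{gst} or \cite{independence}. A \emph{Hamel basis of $M$} is a basis of $\R\cap M$ which belongs to $M$. For small $M$, it is a condition in $P$.

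\begin{proposition}
\label{balance}
Let $B$ be a Hamel basis of a small model $M$.
\begin{enumerate}
\item If $p_0,p_1\supseteq B$ are conditions whose spans intersect in $\R\cap M$, then $p_0\cup p_1$ is a condition. This applies if they belong to mutually generic extensions of $M$.
\item $B$ decides every forcing statement whose names are $M$-definable.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is linear algebra together with the product forcing theorem. If (2) fails, then by Fact~\ref{solovayfact} there are two posets in $M$ of cardinality less than $\kappa$ which add extensions of $B$ forcing the statement and its negation respectively. Mutually generic filters on them contradict (1).
\end{proof}

\section{A rigidity theorem}
\label{rigiditysection}

Fix a small model $M$ and write $D=\R\cap M$. In this section, ``definable'' and ``generic'' refer to $M$. Let $\Gamma$ be either a separable F-space or a Polish group whose local characters are all trivial. Assume that its operations, a complete metric, and a dense sequence are definable. We write the group operation multiplicatively.

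Suppose that $\Gamma$ is an F-space. Identify each definable continuous linear functional with its sequence of values on the dense sequence. By Fact~\ref{solovayfact}(4), these functionals form a vector space over $D$ which belongs to $M$. Let $I\in M$ be a basis of that space. In the other case, let $I=\emptyset$. Define $\Lambda\colon\Gamma\to\R^I$ by $\Lambda(x)=\langle\lambda(x)\colon\lambda\in I\rangle$, and for finite $F\subseteq I$ let $\Lambda_F(x)=\Lambda(x)\restriction F$.

\begin{proposition}
\label{characters}
\begin{enumerate}
\item For each finite $F\subseteq I$, there is a definable continuous homomorphism $\iota_F$ from $\R^F$ to the center of $\Gamma$ such that $\Lambda_F\circ\iota_F$ is the identity.
\item Every definable local character of $\Gamma$ agrees near the unit with a $D$-linear combination of elements of $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the case of an F-space needs an argument. Since $F$ is independent over the field $D$, the values of its elements at some $|F|$ terms of the dense sequence form an invertible matrix. This gives a linear map $\iota_F$ as in (1). If $\mu$ is a definable local character, then for each $x\in\Gamma$ the sequence $n\mu(x/n)$ is eventually constant. Its eventual value is a definable continuous linear functional of $x$, which agrees with $\mu$ near zero. This gives (2).
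\end{proof}

\begin{definition}
Let $Z=\R^I$ and $H=\Gamma\times D^I$, where the additive group $D$ is \emph{discrete}. The group $H$ acts on $Z$ from the right by
\[
b\cdot\langle x,\rho\rangle=b+\Lambda(x)+\rho.
\]
For finite $F\subseteq I$, let $N_F=\{\rho\in D^I\colon\rho\restriction F=0\}$ and $C_F=\iota_F(\R^F)\times N_F$. For $O\subseteq Z$ and $u\in H$, let $O[u]=\{b\in O\colon bu\in O\}$.
\end{definition}

\noindent The sets $I$ and $D$ are countable, so $Z$ and $H$ are Polish. They come with the obvious product bases indexed in $M$. The action is continuous, and conjugate elements of $H$ act in the same way. Each $C_F$ is a closed central subgroup of $H$.

\begin{proposition}
\label{ergodic}
\begin{enumerate}
\item For every $z\in Z$ and every neighborhood $U\subseteq H$ of the unit, there is a finite $F\subseteq I$ such that for all sufficiently small neighborhoods $O$ of $z$, every $w\in C_F$ with $O[w]\neq\emptyset$ belongs to $U$.
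\item Let $F\subseteq I$ be finite, $O\subseteq Z$ nonempty open, and $k\colon O\to\R$. Suppose that for every $w\in C_F$, $k(bw)=k(b)$ for almost all $b\in O[w]$. Then $k$ is constant almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose $F$ and a neighborhood $U'\subseteq\Gamma$ of the unit with $U'\times N_F\subseteq U$. If $w=\langle\iota_F(t),\rho\rangle\in C_F$, then $(bw-b)\restriction F=t$. So it suffices that the projection of $O$ to $\R^F$ have small diameter.

For (2), note that all $C_F$-orbits are dense: first adjust the coordinates in $F$ using $\iota_F$, and then the others using the density of $D$ in $\R$. If the conclusion fails, there are a rational $q$ and nonempty open sets $O',O''\subseteq O$ such that $k<q$ almost everywhere on $O'$ and $k\geq q$ almost everywhere on $O''$. Any $w\in C_F$ with $O'w\cap O''\neq\emptyset$ violates the assumption.
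\end{proof}

\begin{definition}
An \emph{edge} is a pair $e=\langle b,g\rangle\in Z\times H$. Its \emph{target} is $b$, its \emph{label} is $g$, and its \emph{source} is $bg^{-1}$.
\end{definition}

\noindent The edges $\langle b,g\rangle$ and $\langle bu,gu\rangle$ have the same source. The source and target of a generic edge are generic in $Z$. The next observation is an instance of the turbulence arguments of \cite[Chapter 3]{gst}.

\begin{proposition}
\label{intersection}
If a generic edge has source $a^*$ and target $b^*$, then $\R[a^*]\cap\R[b^*]=D$.
\end{proposition}

\begin{proof}
Suppose that $k(b^*)=k'(a^*)$ for definable functions $k,k'$. Then $k(b)=k'(bg^{-1})$ holds almost everywhere in a neighborhood of the edge. Compare this equality at $\langle b,g\rangle$ and at $\langle bu,gu\rangle$. We obtain a neighborhood $U$ of the unit and a neighborhood $O$ of $b^*$ such that for each $u\in U$, $k(bu)=k(b)$ for almost all $b\in O$. By Proposition~\ref{ergodic}, $k$ is almost everywhere constant on a basic neighborhood of $b^*$. The constant is definable, so it belongs to $D$. By genericity it equals $k(b^*)$.
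\end{proof}

The proof of the following theorem adapts two devices from the theory of cocycles. A bounded cocycle is trivialized by taking a supremum, as in a familiar proof of the Gottschalk--Hedlund theorem \cite{gh}. The trivialization is then propagated from an ergodic subgroup to the elements commuting with it, as in Popa's superrigidity arguments \cite{popa}.

\begin{theorem}
\label{rigidity}
Let $e^*=\langle b^*,g^*\rangle$ be a generic edge with source $a^*$, and let $f\colon Z\times H\to\R$ be definable. Suppose that there are open neighborhoods $O_0,Q_0,U_0$ of $b^*,g^*,1$ such that for each $u\in U_0$, the difference $f(bu,gu)-f(b,g)$ agrees almost everywhere on $O_0\times Q_0$ with a function of $b$ alone. Then $f(e^*)\in\R[a^*]+\R[b^*]$.
\end{theorem}

\begin{proof}
Shrinking the neighborhoods, we may assume by Fact~\ref{genericfact}(2) that they are basic and that $|f|\leq m$ almost everywhere on $O_0\times Q_0$, for some $m\in\omega$. Let $\gamma_u(b)$ be the value which $f(bu,gu)-f(b,g)$ takes for almost all $g\in Q_0$, or zero if there is no such value. The function $\gamma$ is definable. For each $u\in U_0$,
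\begin{equation}
\label{difference}
f(bu,gu)-f(b,g)=\gamma_u(b)\quad\text{for almost all }\langle b,g\rangle\in O_0\times Q_0.
\end{equation}

Choose basic neighborhoods $O,Q,U$ of $b^*,g^*,1$ such that $OU\subseteq O_0$, $QU\subseteq Q_0$, and $U^2\subseteq U_0$. By Proposition~\ref{ergodic}(1), we can shrink $O$ and find $F$ so that every $w\in C_F$ with $O[w]\neq\emptyset$ belongs to $U$. Given $u,w\in U$, apply (\ref{difference}) to $u$ and $uw$ at $\langle b,g\rangle\in O\times Q$, and to $w$ at $\langle bu,gu\rangle$. This gives
\begin{equation}
\label{cocycle}
\gamma_{uw}(b)=\gamma_u(b)+\gamma_w(bu)\quad\text{for almost all }b\in O.
\end{equation}
Also, for each $u\in U$, $|\gamma_u|\leq 2m$ almost everywhere on $O$.

\begin{claim}
\label{supclaim}
There is a definable $s\colon Z\to[-2m,2m]$ such that for each $u\in C_F$, $\gamma_u(b)=s(b)-s(bu)$ for almost all $b\in O[u]$.
\end{claim}

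\begin{proof}
For $b\in O$, let $C(b)=\{w\in C_F\colon bw\in O\}$. This is a nonempty open subset of the Polish group $C_F$, and it is contained in $U$. Let $s(b)$ be the least real $t$ such that $\gamma_w(b)\leq t$ for almost all $w\in C(b)$, provided that it exists and lies in $[-2m,2m]$. By the Kuratowski--Ulam theorem, this is the case for almost all $b\in O$. Let $s$ be zero elsewhere.

Fix $u\in C_F$ with $O[u]\neq\emptyset$, so that $u\in U$. By the Kuratowski--Ulam theorem, for almost all $b\in O[u]$ the equality in (\ref{cocycle}) holds for almost all $w\in C(bu)$. The map $w\mapsto uw$ is a homeomorphism from $C(bu)$ onto $C(b)$. Therefore $s(b)=\gamma_u(b)+s(bu)$ for almost all $b\in O[u]$.
\end{proof}

\noindent Put $\delta_u(b)=\gamma_u(b)+s(bu)-s(b)$. The identity (\ref{cocycle}) holds for $\delta$ as well, and for $w\in C_F$ the function $\delta_w$ vanishes almost everywhere on $O[w]$. Choose a basic neighborhood $U_1\subseteq U$ of the unit with $b^*U_1\subseteq O$.

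\begin{claim}
For each $u\in U_1$, $\delta_u$ is almost everywhere on $O[u]$ equal to a constant $\mu(u)$. The function $\mu$ is a definable local character of $H$.
\end{claim}

\begin{proof}
The open set $O[u]$ contains $b^*$. Let $w\in C_F$. If $b$ and $bw$ are in $O[u]$, then $w\in U$ and the points $b,bw,bu,buw$ all lie in $O$. Since $w$ is central, for almost all such $b$ we have
\[
\delta_u(b)=\delta_u(b)+\delta_w(bu)=\delta_{uw}(b)=\delta_{wu}(b)=\delta_w(b)+\delta_u(bw)=\delta_u(bw).
\]
Proposition~\ref{ergodic}(2) now provides the constant $\mu(u)$, and $|\mu(u)|\leq 6m$.

If $u,w,uw\in U_1$, then the open set of all $b$ with $b,bu,buw\in O$ contains $b^*$. Evaluating (\ref{cocycle}) for $\delta$ on this set gives $\mu(uw)=\mu(u)+\mu(w)$. In particular, $|\mu(u)|\leq 6m/n$ whenever $u,u^2,\dots,u^n\in U_1$. Thus $\mu$ is continuous at the unit, and by additivity it is continuous on $U_1$.
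\end{proof}

\noindent Being bounded, $\mu$ vanishes on every subgroup contained in $U_1$, and so on a neighborhood of the unit in $\{1\}\times D^I$. By Proposition~\ref{characters}(2), there are a finite set $F'\subseteq I$, coefficients $d_\lambda\in D$, and an open neighborhood $U_2\subseteq U_1\cap(\Gamma\times N_{F'})$ of the unit on which $\mu(x,\rho)=\sum_{\lambda\in F'}d_\lambda\lambda(x)$. Let $t(b)=\sum_{\lambda\in F'}d_\lambda b(\lambda)$. Then $\mu(u)=t(bu)-t(b)$ for all $u\in U_2$ and $b\in Z$.

Now describe edges by their source and label, and put
\[
h(a,g)=f(ag,g)+s(ag)-t(ag).
\]
Choose basic neighborhoods $A$ of $a^*$ and $Q_1\subseteq Q$ of $g^*$ such that $AQ_1\subseteq O$ and $Q_1^{-1}Q_1\subseteq U_2$. For each $u\in U_2$ and almost all $\langle a,g\rangle$ with $a\in A$ and $g,gu\in Q_1$,
\[
h(a,gu)-h(a,g)=\delta_u(ag)-\mu(u)=0.
\]
By the Kuratowski--Ulam theorem and the substitution $g'=gu$, we have $h(a,g)=h(a,g')$ almost everywhere on $A\times Q_1\times Q_1$. So for almost all $a\in A$, the function $h(a,\cdot)$ is almost everywhere on $Q_1$ equal to a constant $k(a)$. Extended by zero, $k$ is a definable function. Since $\langle a^*,g^*\rangle$ is generic, $h(a^*,g^*)=k(a^*)$. That is, $f(e^*)=k(a^*)+t(b^*)-s(b^*)$.
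\end{proof}

The theorem will be applied to cycles of four edges. Let $v\in\Gamma$ be a definable point. Then $\Lambda(v)\in D^I$, so $\hat v=\langle v,-\Lambda(v)\rangle$ is a definable element of $H$ which acts trivially on $Z$.

\begin{definition}
A \emph{$v$-cycle} is a tuple of edges $e_0,e_1,e_2,e_3$ such that $e_0,e_1$ share a source, $e_1,e_2$ share a target, $e_2,e_3$ share a source, and the labels satisfy
\begin{equation}
\label{cycle}
g_0^{-1}g_1g_2^{-1}g_3=\hat v.
\end{equation}
\end{definition}

\noindent It follows that $e_3,e_0$ share a target. The two sources and two targets are the four \emph{vertices} of the cycle, counted separately even if they coincide. Any one vertex and any three labels serve as coordinates: they give a definable homeomorphism of the space of $v$-cycles with $Z\times H^3$. In particular, the edges of a generic $v$-cycle are generic.

\begin{proposition}
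\label{relations}
Let $\langle e_i\colon i\in 4\rangle$ be a generic $v$-cycle.
\begin{enumerate}
\item If $r_i\in\R[e_i]$ and $\sum_ir_i=0$, then each $r_i$ belongs to $\R[a]+\R[b]$, where $a,b$ are the source and target of $e_i$.
\item If $s_z\in\R[z]$ for each vertex $z$ and $\sum_zs_z\in D$, then each $s_z$ belongs to $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), write $r_i=f_i(e_i)$ with $f_i$ definable. The sum of the four functions, each evaluated at its own edge, vanishes almost everywhere in a neighborhood of the cycle. Fix $i$. Let $e_j$ be the other edge with the same target, and let $e_l$ be one of the two remaining edges. Use the coordinates $\langle b,g_i,g_j,g_l\rangle$, where $b$ is the common target of the $i$-th and $j$-th edges.

For $u\in H$, let $u'=u$ if $i\in\{1,2\}$, let $u'=\hat v^{-1}u\hat v$ if $i=0$, and let $u'=\hat vu\hat v^{-1}$ if $i=3$. Replacing $g_i,g_j$ with $g_iu,g_ju'$ preserves (\ref{cycle}), and $u,u'$ act in the same way on $Z$. Hence the homeomorphism
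\[
\langle b,g_i,g_j,g_l\rangle\mapsto\langle bu,g_iu,g_ju',g_l\rangle
\]
leaves the two remaining edges unchanged. It depends continuously on $u$ and is the identity for $u=1$. So there are an open box around the cycle and a neighborhood $U_0$ of the unit such that for each $u\in U_0$,
\[
f_i(bu,g_iu)-f_i(b,g_i)=f_j(b,g_j)-f_j(bu,g_ju')
\]
almost everywhere in the box. For each such $u$, the Kuratowski--Ulam theorem lets us fix $g_j,g_l$ so that the equality holds for almost all $\langle b,g_i\rangle$. The right-hand side is then a function of $b$ alone, and Theorem~\ref{rigidity} applies.

For (2), fix a vertex $z$ and an edge joining it to a vertex $z'$. Let $g$ be the label of that edge, and let $g',g''$ be the labels of the two edges not incident to $z$. The tuple $\langle z',g,g',g''\rangle$ is generic. The real $s_z$ is in $\R[z',g]$, while the other three summands are in $\R[z',g',g'']$. Thus $s_z\in\R[z']$ by Fact~\ref{genericfact}(5), and $s_z\in D$ by Proposition~\ref{intersection}.
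\end{proof}

\section{A preservation theorem}

The following statement takes the place of the Pettis theorem in the $P$-extension.

\begin{theorem}
\label{preservation}
Let $M,\Gamma,I$ be as in Section~\ref{rigiditysection}, and let $B$ be a Hamel basis of $M$. Let $\tau$ be an $M$-definable $P$-name which $B$ forces to be a function from $\Gamma$ to $\omega$. Then there are $n\in\omega$, a finite set $F\subseteq I$, and a neighborhood $U\subseteq\Gamma$ of the unit such that for every $M$-definable point $v\in U\cap\ker\Lambda_F$,
\[
B\Vdash v=x_0^{-1}x_1x_2^{-1}x_3\text{ for some }x_0,x_1,x_2,x_3\in\tau^{-1}\{n\}.
\]
\end{theorem}

\begin{proof}
In $M$, well-order the nice names for reals in the posets associated with $Z$ and $Z\times H$. This gives well-orderings of $\R[y]$ for all generic points $y$ of these spaces, in a uniformly $M$-definable way. For generic $z\in Z$, extend $B$ along the well-ordering to a Hamel basis $B_z$ of $M[z]$. If $e$ is a generic edge with source $a$ and target $b$, then $B_a\cup B_b$ is independent by Propositions~\ref{intersection} and~\ref{balance}(1). Extend it in the same way to a Hamel basis $B_e$ of $M[e]$. The map $e\mapsto B_e$ is $M$-definable.

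\begin{claim}
\label{amalgamation}
If $v\in\Gamma$ is $M$-definable and $\langle e_i\colon i\in 4\rangle$ is a generic $v$-cycle, then $\bigcup_iB_{e_i}$ is a condition in $P$.
\end{claim}

\begin{proof}
The set is a union of nine countable independent sets: $B$, the sets $B_z\setminus B$ for the four vertices, and the sets $B_e\setminus(B_a\cup B_b)$ for the four edges $e$, where $a,b$ are the endpoints of $e$. It suffices to show that the sum of their spans is direct. Suppose that
\[
d+\sum_zs_z+\sum_er_e=0,
\]
with each term in the corresponding span. Group each $s_z$ with an edge incident to $z$, and group $d$ with any edge. By Proposition~\ref{relations}(1), each $r_e$ lies in the span of $B_a\cup B_b$. As $B_e$ is independent, $r_e=0$. By Proposition~\ref{relations}(2), each $s_z$ now lies in the span of $B$, so $s_z=0$. Then $d=0$ too.
\end{proof}

\noindent If $e$ is a generic edge with label $\langle x,\rho\rangle$, then $x$ is $M[e]$-definable. By Proposition~\ref{balance}(2) applied to $M[e]$, there is a number $n(e)$ such that $B_e\Vdash\tau(x)=n(e)$. The map $e\mapsto n(e)$ is $M$-definable. Fix a generic edge $e^*=\langle b^*,g^*\rangle$, let $n=n(e^*)$, and find a neighborhood $O\times Q$ of $e^*$ in which all generic edges have the value $n$. Choose $F$ and $U$ such that $g^*\cdot(U\times N_F)\subseteq Q$.

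Let $v\in U\cap\ker\Lambda_F$ be $M$-definable. Then $\hat v\in U\times N_F$, so
\[
\langle e^*,e^*,e^*,\langle b^*,g^*\hat v\rangle\rangle
\]
is a $v$-cycle with all edges in $O\times Q$. The set of such $v$-cycles is therefore nonempty and open, and it contains a generic one. Let $x_i$ be the $\Gamma$-coordinates of its labels. By (\ref{cycle}), $v=x_0^{-1}x_1x_2^{-1}x_3$. The condition from Claim~\ref{amalgamation} extends $B$ and forces $\tau(x_i)=n$ for all $i$. The statement displayed in the theorem has only $M$-definable parameters, so $B$ itself forces it by Proposition~\ref{balance}(2).
\end{proof}

One implication of Theorem~\ref{detailed}(4) needs no forcing.

\begin{proposition}
\label{converse}
\textnormal{(ZF+DC)} If there is a Hamel basis, then no Polish group with a nontrivial local character has automatic continuity.
\end{proposition}

\begin{proof}
Let $\mu\colon U\to\R$ be a nontrivial local character of $\Gamma$. Choose a symmetric open neighborhood $U_1$ of the unit with $U_1^3\subseteq U$, and let $\Gamma_0$ be the open subgroup it generates. Let $\Delta$ be the set of all sums $\sum_i\mu(x_i)$ where $x_1,\dots,x_m\in U_1$ and $x_1\cdots x_m=1$.

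The set $\Delta$ is countable. To see this, fix a countable dense subgroup $\Sigma\subseteq\Gamma$. Given $x_1,\dots,x_m$ as above, choose $u_i\in U_1$ with $u_0=u_m=1$ and $x_1\cdots x_iu_i\in\Sigma$. The elements $u_{i-1}^{-1}x_iu_i$ belong to $\Sigma\cap U$, and the sum of their $\mu$-values telescopes to $\sum_i\mu(x_i)$.

The function $\mu$ takes uncountably many values on every neighborhood of the unit. Otherwise, by the Baire category theorem, it would be constant on a nonempty open set and hence trivial. Choose points $v_k\in U_1$ converging to the unit such that $\mu(v_k)$ is outside the span of $\Delta\cup\{\mu(v_j)\colon j<k\}$. All these reals lie in the span of a countable part of the Hamel basis. So there is a $\Q$-linear map $\psi\colon\R\to\Q$ which vanishes on $\Delta$ and sends each $\mu(v_k)$ to $1$.

The formula $x_1\cdots x_m\mapsto\psi(\sum_i\mu(x_i))$, for $x_i\in U_1$, defines a homomorphism from $\Gamma_0$ to $\Q$. Its kernel has countable index in $\Gamma$ and omits all $v_k$, so it is not open. The action of $\Gamma$ on its cosets is a discontinuous homomorphism to the permutation group of a countable set.
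\end{proof}

\begin{proof}[Proof of Theorem~\ref{detailed}]
In each item, a counterexample is reduced to a space or group $\Gamma\in W$, and we fix a condition $p$ forcing its relevant properties. We then choose a small model $M$ containing $p$ such that $\Gamma$ and all names and sequences involved are $M$-definable, and a Hamel basis $B\supseteq p$ of $M$. Write $\Gamma^M$ for the dense set of $M$-definable points of $\Gamma$. F-spaces are now written additively. For an F-space and finite $F\subseteq I$, the map $\pi_F(x)=x-\iota_F\Lambda_F(x)$ is an $M$-definable continuous projection onto $\ker\Lambda_F$.

\medskip
\noindent\textbf{Item 1.} A convex real function on a topological vector space is continuous if it is bounded above near zero. Thus a discontinuous convex function $f$ gives points $v_k\to0$ with $f(v_k)\to\infty$. Let $\Gamma$ be their closed linear span. Let $\tau(x)$ be the least natural number bounding both $f(4x)$ and $f(-4x)$ from above, and take $n,F,U$ from Theorem~\ref{preservation}. By convexity, $B$ forces $f\leq n$ on $\Gamma^M\cap U\cap\ker\Lambda_F$. This set contains $2\pi_F(v_k)$ for all large $k$. For these $k$, $B$ forces
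\[
f(v_k)\leq\tfrac12n+\tfrac12f(2\iota_F\Lambda_F(v_k)).
\]
The right-hand side is bounded, since the convex function $f\circ\iota_F$ on $\R^F$ is continuous. This is a contradiction.

\medskip
\noindent\textbf{Item 2.} A basis over $\R$ and a Hamel basis together give a basis over $\Q$, so consider the latter. Let $\Gamma$ be a separable closed subspace of infinite dimension, and let $\tau(x)$ be the size of the support of $x$ in the basis. Take $n,F,U$ from Theorem~\ref{preservation}. Nonzero rational multiples have the same support, so $B$ forces $\tau\leq4n$ on the whole rational vector space $\Gamma^M\cap\ker\Lambda_F$. This space equals $\pi_F(\Gamma^M)$, so it is dense in $\ker\Lambda_F$ and contains $4n+1$ independent vectors. The union of their supports has more than $4n$ elements. Since $\Q$ is infinite, some rational combination of the vectors has this union as its support. This is a contradiction.

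\medskip
\noindent\textbf{Item 3.} Suppose that $p$ forces $\phi\colon\Gamma\to\R$ to be a counterexample. Denote the initial model and basis by $M_0,B_0$. For any small model $M\supseteq M_0$ with a Hamel basis $B\supseteq B_0$, write $D=\R\cap M$ and
\[
K(B)=\{v\in\Gamma^M\colon B\Vdash\phi(tv)=0\text{ for all }t\in D\}.
\]
Let $Y(B)$ be the closure of $K(B)$. The set $D$ is the span of $B$, and $\Gamma^M$ consists of the points with a code in $D$. So the map $B\mapsto Y(B)$ is given by a formula with parameters in $M_0$.

\begin{claim}
\label{kernelclaim}
$Y(B)$ is a linear subspace of finite codimension, and $Y(B)\cap\Gamma^M=K(B)$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{preservation} to $\tau=\lceil|\phi|\rceil$ to get $n,F,U$. For $v\in\Gamma^M$, the condition $B$ decides the real $\phi(\pi_F(v))$. The resulting function of $v$ is $M$-definable, additive, and bounded by $4n$ near zero. It therefore extends to an $M$-definable continuous linear functional $\ell$ on $\Gamma$.

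Let $T=\langle\Lambda_F,\ell\rangle\colon\Gamma\to\R^k$. It maps $\Gamma^M$ into $D^k$, and $K(B)$ is a $D$-linear subspace of $\Gamma^M$ containing $\Gamma^M\cap\ker T$. Compose $T$ with a matrix over $D$ whose kernel in $D^k$ is $T(K(B))$. The composition $T'$ satisfies $K(B)=\Gamma^M\cap\ker T'$. Finitely many points of $\Gamma^M$ span a complement of $\ker T'$, which gives an $M$-definable continuous projection onto $\ker T'$. Hence $K(B)$ is dense in $\ker T'$, and $Y(B)=\ker T'$.
\end{proof}

\noindent We will choose $M$ and $B$ so that $Y(B)$ is $M_0$-definable. Let $\mathcal{Y}$ be the family of $M_0$-definable closed subspaces of finite codimension. It is coded in $M_0$ and countable in $W$. For each $Y\in\mathcal{Y}$ there is a \emph{witness}: a condition $q\supseteq B_0$ and a point $v\in Y$ such that $q\Vdash\phi(v)\neq0$. A single real codes witnesses for all $Y\in\mathcal{Y}$. By Fact~\ref{solovayfact} and the homogeneity of the collapse, there is a cardinal $\nu<\kappa$ of $M_0$ such that every $\coll(\omega,\nu)$-extension of $M_0$ contains such a real. In these extensions $B_0$ is countable.

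In $M_0$, let $R$ be the finite support product of $\nu^+$ copies of $\coll(\omega,\nu)$. Let $\dot S$ name the poset of countable independent supersets of $B_0$, as computed in the $R$-extension. Let $M=M_0[g][h]$ be an $R*\dot S$-extension and $B=\bigcup h$. The second step adds no reals, so $B$ is a Hamel basis of the small model $M$. By the $\nu^+$-chain condition, each condition of $S$ is coded by a real which depends on at most $\nu$ coordinates of $g$.

First, each $Y\in\mathcal{Y}$ has a witness $\langle q,v\rangle$ with $q\subseteq B$ and $v\in\Gamma^M$. Indeed, given $s\in S$, take a witness coded in the extension of $M_0$ by a coordinate on which $s$ does not depend. Then $s\cup q\in S$ by Proposition~\ref{balance}(1), and the genericity of $h$ applies.

Second, $Y(B)\in\mathcal{Y}$. Suppose that two conditions of $R*\dot S$ disagree on whether $Y(B)$ meets a given basic open set; this is a forcing statement by Fact~\ref{solovayfact}(4). We may assume that each condition, including its name, uses at most $\nu$ coordinates. Permuting the coordinates of $g$ changes neither $M$ nor $B$, so we may assume that the two sets of coordinates are disjoint. Then the conditions are compatible by Proposition~\ref{balance}(1), which is impossible. Thus the set of indices of basic open sets meeting $Y(B)$ belongs to $M_0$, and $Y(B)$ is $M_0$-definable.

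Together, these observations give a point $v\in Y(B)\cap\Gamma^M$ with $B\Vdash\phi(v)\neq0$. This contradicts Claim~\ref{kernelclaim}.

\medskip
\noindent\textbf{Item 4.} One implication is Proposition~\ref{converse}. For the other, suppose that all local characters of $\Gamma$ are trivial and $\phi$ is a discontinuous homomorphism from $\Gamma$ to a Polish group. There are points $v_k\to1$ and a neighborhood $A$ of the unit in the target group such that $\phi(v_k)\notin(A^{-1}A)^2$ for all $k$. Cover the target by translates $y_mA$ for $m\in\omega$, and let $\tau(x)$ be the least $m$ with $\phi(x)\in y_mA$. Here $I=\emptyset$, so the conclusion of Theorem~\ref{preservation} holds for $v=v_k$ when $k$ is large. Then $B$ forces $\phi(v_k)\in(A^{-1}A)^2$, a contradiction.
\end{proof}

\noindent It remains to derive Theorem~\ref{main}. The $P$-extension of $W$ satisfies ZF+DC and contains a Hamel basis. If $T$ is a linear operator from a real or complex Banach space to a normed space in that extension, then $x\mapsto\|Tx\|$ is convex. It is continuous by Theorem~\ref{detailed}(1), so $T$ is bounded.

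\end{document}
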